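\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\wh}{\widehat}
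\newcommand{\ol}{\overline}

\begin{document}

\title[Hardy's uncertainty principle in every dimension]{Hardy's uncertainty principle for the oscillator semigroup in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy's theorem limits the joint Gaussian decay of a function and its Fourier transform. Cordero, Giacchi and Malinnikova recently extended it to the oscillator semigroup in dimension one, and raised the problem of several variables. We solve this problem for every operator of the semigroup and for anisotropic, possibly degenerate, Gaussian weights. The three regimes are read off from the Jordan blocks of a single symplectic matrix at its negative eigenvalues. We describe the critical extremizers in Lebesgue spaces and among tempered distributions. From dimension two on, the threshold can be strictly lower than the one-dimensional theory predicts. We compute it for complex anisotropic diffusions and for the magnetic heat equation.
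\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical Hardy's uncertainty principle}
A non-zero function and its Fourier transform $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ cannot both be too small at infinity. Hardy \cite{Hardy} found the exact form of this principle for Gaussian majorants. The version in several variables is due to Sitaram, Sundari and Thangavelu \cite{SST}.

\begin{theorem}\label{thm:Hardy}
Let $\delta,\gamma>0$ and suppose that $|f(x)|\lesssim e^{-\pi\delta|x|^2}$ and $|\wh f(\xi)|\lesssim e^{-\pi\gamma|\xi|^2}$ on $\R^d$. Then $f=0$ if $\gamma\delta>1$, and $f=Ce^{-\pi\delta|x|^2}$ if $\gamma\delta=1$. If $\gamma\delta<1$, such functions are dense in $L^2(\R^d)$.
\end{theorem}

Cowling and Price \cite{CP} replaced the pointwise bounds by $L^p$ and $L^q$ conditions. Anisotropic weights are treated in \cite{BDJ}, and tempered distributions in \cite{BD}. For the dynamical forms of the theorem, see \cite{EKPV} and its references.

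\subsection{Hardy's uncertainty principle for metaplectic operators}
The oscillator semigroup $\Mp_+(d,\C)$ contains the Fourier transform and the propagators of all dissipative quadratic evolutions \cite{Howe,Hor}. Each of its elements $\wh S$ has a projection
\[
S=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp_+(d,\C),
\]
see Section \ref{sec:pre}. The operator $\wh S$ is unitary exactly when $S$ is real. In that case Hardy's theorem for the weights $e^{-\pi Mx\cdot x}$ and $e^{-\pi Nx\cdot x}$ is governed by the eigenvalues of $MB^\top NB$. This was shown in \cite{DGP} for invertible $B$, and in \cite{CGM1} for singular $B$ with weights adapted to its kernel and range. See also \cite{CGP}.

The non-unitary case was settled for $d=1$ by Cordero, Giacchi and Malinnikova \cite[Theorem 1.7]{CGM2}. If $B\ne0$ and $\Im(A/B)=0$, it reduces to Theorem \ref{thm:Hardy}. The other half of their result is the following.

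\begin{theorem}[\cite{CGM2}]\label{thm:CGM}
Let $d=1$, $B\neq0$ and $P=\Im(A/B)>0$. Suppose that $f\in L^p(\R)$ and that, for some $\gamma\ge0$,
\[
|\wh Sf(x)|\lesssim e^{-\pi(\gamma+\Im(D/B)-P^{-1}\Im(1/B)^2)x^2}.
\]
If $\gamma P|B|^2>1$, then $f=0$. If $\gamma P|B|^2=1$, then $f=0$ unless $p=\infty$ and $\Re B\ne0$, in which case $f$ is a multiple of $e^{-i\pi x^2\Re A/\Re B}$. If $\gamma P|B|^2<1$, such functions are dense in $L^2(\R)$.
\end{theorem}

The extension to higher dimensions is left open in \cite[Section 6]{CGM2}.

\subsection{Present contributions}
We treat every dimension and every $\wh S\in\Mp_+(d,\C)$, with no assumption on the blocks of $S$.

\subsubsection{The main result}
Let $M,N$ be real symmetric matrices with $M\ge0$, and let $1\le p,q\le\infty$. We look for the $f\in\cS'(\R^d)$ such that
\begin{equation}\label{eq:decay}
e^{\pi Mx\cdot x}f\in L^p(\R^d),\qquad e^{\pi Nx\cdot x}\wh Sf\in L^q(\R^d).
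\end{equation}
The answer depends on the complex symplectic matrix
\begin{equation}\label{eq:T}
T=\begin{pmatrix}I&0\\-iN&I\end{pmatrix}S\begin{pmatrix}I&0\\iM&I\end{pmatrix}.
\end{equation}

\begin{definition}
Let $T\in\Sp(d,\C)$ and $K=\ol T^{-1}T$. We call $T$
\begin{itemize}
\item \emph{supercritical} if $K$ has a Jordan block of odd size with a negative eigenvalue;
\item \emph{critical} if $K$ has negative eigenvalues and all their Jordan blocks have even size;
\item \emph{subcritical} if $K$ has no negative eigenvalue.
\end{itemize}
We also set
\[
\cI=\sum_{\lambda<0}\ \sum_{n\ge1}\big(\ker(K-\lambda)^n\cap\ran(K-\lambda)^n\big)\subset\C^{2d},\qquad k=\dim\cI .
\]
\end{definition}

Thus $\cI$ is spanned by the first halves of the Jordan chains with negative eigenvalues. It is the complexification of a real isotropic subspace, see Lemma \ref{lem:K}.

\begin{theorem}[Hardy's uncertainty principle for $\Mp_+(d,\C)$]\label{thm:main}
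Let $\wh S\in\Mp_+(d,\C)$, let $M,N,p,q$ be as above, and define $T$ by \eqref{eq:T}.
\begin{enumerate}[(i)]
\item If $T$ is supercritical, then \eqref{eq:decay} implies $f=0$. This remains true with $\cS'$ in place of $L^p$ and $L^q$.
\item If $T$ is critical, then \eqref{eq:decay} has a non-zero solution if and only if $p=q=\infty$ and
\begin{equation}\label{eq:trans}
\text{neither $\cI$ nor $T\cI$ contains a vector $(0,\xi)$ with $\xi\ne0$.}
\end{equation}
In that case $\cI\cap\R^{2d}=\{(y,\Lambda y):y\in Y\}$, where $Y\subset\R^d$ is a subspace of dimension $k\geq1$ and $\Lambda$ is real symmetric. Every solution has the form
\begin{equation}\label{eq:extr}
f(x)=e^{-\pi Mx\cdot x}\,e^{i\pi\Lambda x\cdot x}\,\varphi(\Pi x),\qquad\varphi\in L^\infty(Y^\perp),
\end{equation}
where $\Pi$ is the orthogonal projection onto $Y^\perp$. The profiles $\varphi$ that occur include a dense subspace of $L^2(Y^\perp)$. In particular, the solutions form a line if $k=d$, and an infinite-dimensional space if $k<d$.
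\item If $T$ is subcritical, the solutions of \eqref{eq:decay} include a dense subspace of $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

\subsubsection{The explicit threshold}
Under the non-degeneracy hypotheses of \cite{CGM2}, the regime is decided by one number.

\begin{theorem}\label{thm:free}
In the setting of Theorem \ref{thm:main}, assume that $B$ is invertible and that $P=M+\Im(B^{-1}A)$ is positive definite. Write $E=B^{-1}=E_1+iE_2$, and define real matrices $G,\Omega,\Gamma$ by
\[
G+i\Omega=E^*P^{-1}E,\qquad \Gamma=N-\Im(DE)+E_2^\top P^{-1}E_2 .
\]
Then $T$ is supercritical, critical or subcritical according as
\[
\mu=\max_{-1\le c\le1}\,(1-c^2)\,\lambda_{\max}\big((G+ic\,\Omega)^{-1}\Gamma\big)
\]
is greater than, equal to or less than $1$.
\end{theorem}

\subsubsection{Extremizers among tempered distributions}
We derive Theorem \ref{thm:main} from a result on the ranges of two arbitrary operators of the semigroup. Put
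\[
\cE(\wh S_1,\wh S_2)=\{g\in\cS'(\R^d):\wh S_1g\in\wh S_2\,\cS'(\R^d)\}.
\]

\begin{theorem}\label{thm:ranges}
Let $\wh S_1,\wh S_2\in\Mp_+(d,\C)$ and $T=S_2^{-1}S_1$.
\begin{enumerate}[(i)]
\item If $T$ is supercritical, then $\cE(\wh S_1,\wh S_2)=\{0\}$.
\item If $T$ is critical, there are a unitary metaplectic operator $\wh U$ and $\wh S_1',\wh S_2'\in\Mp_+(d-k,\C)$, with $(S_2')^{-1}S_1'$ subcritical, such that
\[
\cE(\wh S_1,\wh S_2)=\wh U\big(\C[x_1,\dots,x_k]\otimes\cE(\wh S_1',\wh S_2')\big).
\]
The tensor product is algebraic, and its second factor is $\C$ when $k=d$.
\item If $T$ is subcritical, then $\cE(\wh S_1,\wh S_2)$ contains all polynomial multiples of some Gaussian $e^{i\pi Zx\cdot x}$ with $\Im Z>0$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the main result}
\begin{enumerate}
\item For $d=1$ we have $\Omega=0$ and $\mu=\Gamma P|B|^2$. In the setting of Theorem \ref{thm:CGM}, $\Gamma=\gamma$, and in the critical case $\cI$ is the line $\Re(A)x+\Re(B)\xi=0$. This explains both the condition $\Re B\ne0$ and the phase of the extremizer.
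\item The value $c=0$ in Theorem \ref{thm:free} gives the necessary condition $\Gamma\le G$, which is the direct analogue of Theorem \ref{thm:CGM}. \emph{It is not sufficient when $\Omega\ne0$.} For example, let $\Gamma=\gamma G$ and let $\omega<1$ be the spectral radius of $G^{-1}\Omega$. The critical value is then
\[
\gamma=\tfrac12\big(1+\sqrt{1-\omega^2}\big)
\]
instead of $\gamma=1$. This effect is absent both for $d=1$ and for unitary operators. It occurs for the magnetic heat equation, see Section \ref{sec:magnetic}.
\item For real $S$, a direct computation shows that $-1/s<0$ is an eigenvalue of $K$ exactly when $(1+s)^2/(4s)$ is an eigenvalue of $BMB^\top N$. This agrees with the threshold of \cite{DGP,CGM1}.
\item The matrix $N$ may be indefinite, but the sign condition on $M$ cannot be dropped. For the Fourier transform on $\R$ and $M=N=-2$, the matrix $T$ is supercritical, although every Schwartz function satisfies \eqref{eq:decay}.
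\item The proof draws on several known ideas. The Bargmann transform is used for distributional Hardy theorems in \cite{BD}. The correspondence between complex symplectic matrices and quadratic plurisubharmonic weights is Sj\"ostrand's \cite{HS}. The works \cite{CHS,Viola} study inclusions between the resulting spaces of entire functions, whereas we study their intersections. Lemma \ref{lem:split} is a decomposition theorem from operator space theory. Even Jordan blocks and half chains are familiar from algebraic Riccati equations \cite{LR}. The spectral invariant of a pair of totally real subspaces in Lemma \ref{lem:rigid} is a form of the one in Weinstock's work on polynomial convexity \cite{Wei}.
\end{enumerate}

\medskip
{\bf Outline.} Section \ref{sec:pre} collects the prerequisites. Section \ref{sec:rep} turns the problem into one about entire functions. Theorems \ref{thm:main}, \ref{thm:free} and \ref{thm:ranges} are proved in Section \ref{sec:proof}. Section \ref{sec:dyn} contains the applications, and Section \ref{sec:end} some questions that remain.

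\section{Prerequisites}\label{sec:pre}

\subsection{Notation}
The product $x\cdot y=x^\top y$ is bilinear also on $\C^d$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. Real parts, imaginary parts and conjugates of matrices are taken entrywise. For a complex symmetric matrix $Z$ we write $\chi_Z(t)=e^{i\pi Zt\cdot t}$. A \emph{conjugation} is an antilinear involution.

\subsection{Symplectic group}
Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. On $\C^{2d}$, with points $X=(x,\xi)$, consider the forms
\[
\sigma(X,X')=X^\top JX',\qquad h(X)=i^{-1}X^*JX=2\Im(x^*\xi).
\]
The group $\Sp(d,\C)$ consists of the matrices that preserve $\sigma$. The semigroup $\Sp_+(d,\C)$ consists of those that also satisfy $h(SX)\ge h(X)$ for all $X$. We write $\cI^\sigma$ for the $\sigma$-orthogonal of a subspace $\cI$.

Let $L_\infty=\{(0,\xi):\xi\in\C^d\}$. The symplectic matrices that preserve $L_\infty$ are the products $V_Z\cD_E$, where $Z$ is symmetric, $E$ is invertible and
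\[
V_Z=\begin{pmatrix}I&0\\Z&I\end{pmatrix},\qquad \cD_E=\begin{pmatrix}E^{-1}&0\\0&E^\top\end{pmatrix}.
\]
The Lagrangian subspaces transversal to $L_\infty$ are the graphs $L_Z=\{(x,Zx)\}$ with $Z$ symmetric, and $h(x,Zx)=2x^*(\Im Z)x$. A Lagrangian is \emph{positive}, \emph{negative} or \emph{non-negative} if $h$ is positive definite, negative definite or positive semi-definite on it. Positive and negative Lagrangians are graphs, and $\Sp(d,\R)$ acts transitively on each of these two families.

For $T\in\Sp(d,\C)$ and $s>0$, set $h_s(X)=h(X)+sh(TX)$. Since $T^*J=J\ol T^{-1}$,
\begin{equation}\label{eq:hs}
h_s(X)=i^{-1}X^*J(I+sK)X .
\end{equation}
Hence $T$ is subcritical if and only if all the forms $h_s$ are non-degenerate. Write $\C^{2d}=W\oplus W'$, where $W$ is the sum of the generalized eigenspaces of $K$ with negative eigenvalues and $W'$ is the sum of the others.

\begin{lemma}\label{lem:K}
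The spaces $W$ and $W'$ are symplectic and $\sigma$-orthogonal. The space $\cI$ is isotropic and $K$-invariant, and both $\cI$ and $T\cI$ are stable under complex conjugation. If $T$ is not supercritical, then $\dim W=2k$ and $\cI^\sigma=\cI\oplus W'$.
\end{lemma}

\begin{proof}
Since $K$ is symplectic, the $\sigma$-orthogonal of $\ker(K-\lambda)^n$ is $\ran(K-\lambda^{-1})^n$. So the generalized eigenspaces for $\lambda$ and $\lambda'$ are orthogonal unless $\lambda\lambda'=1$, which gives the first claim. Moreover, $\ker(K-\lambda)^n$ is orthogonal to $\ran(K-\lambda^{-1})^{n'}$ for $n\le n'$. Hence $\cI$ is isotropic, and it is clearly $K$-invariant.

As $\ol K=K^{-1}$, conjugation exchanges the summands of $\cI$ indexed by $\lambda$ and $\lambda^{-1}$. Thus $\ol\cI=\cI$, and $\ol{T\cI}=TK^{-1}\cI=T\cI$. Finally, a Jordan chain of length $r$ contributes its first $\lfloor r/2\rfloor$ vectors to $\cI$. If all these lengths are even, $\cI$ is therefore Lagrangian in $W$.
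\end{proof}

\subsection{The metaplectic semigroup}
To $X=(x,\xi)\in\C^{2d}$ we associate the operator
\[
\ell_X=\xi\cdot t-\frac1{2\pi i}\,x\cdot\nabla_t ,
\]
which acts on distributions on $\R^d$ and on entire functions on $\C^d$. In both settings, the common kernel of the $\ell_X$ with $X\in L_Z$ is $\C\chi_Z$.

We use the following facts from \cite[Section 5]{Hor}; see also \cite{Howe,GRT}. Each $S\in\Sp_+(d,\C)$ has a lift $\wh S\ne0$, determined up to sign, which is continuous on $\cS$ and on $\cS'$. It satisfies
\[
\wh S\ell_X=\ell_{SX}\wh S,\qquad \wh{S_1S_2}=\pm\wh S_1\wh S_2 .
\]
If $\Im Z\ge0$, then $\wh V_Z$ is multiplication by $\chi_Z$. If $B$ is invertible and $E=B^{-1}$, the kernel of $\wh S$ is a constant multiple of
\begin{equation}\label{eq:kernel}
e^{i\pi(DEx\cdot x-2Ex\cdot y+EAy\cdot y)} .
\end{equation}
Non-zero scalar factors in front of these operators never matter below, and we omit them.

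\subsection{The Bargmann transform and the Phragm\'en--Lindel\"of principle}
For a real quadratic form $\Phi$ on $\C^d$, let $\sF(\Phi)$ be the space of entire functions such that $|F(z)|\le C\langle z\rangle^me^{\Phi(z)}$ for some $C$ and $m$.

\begin{theorem}[Bargmann \cite{Bar}]\label{thm:Bar}
The transform $\cB g(z)=\int e^{-\pi(z-t)\cdot(z-t)}g(t)\,dt$ is a bijection from $\cS'(\R^d)$ onto $\sF(\pi|\Im z|^2)$.
\end{theorem}

The next lemma is the usual core of Hardy's theorem; compare \cite[Corollary 2.12]{CGM2}.

\begin{lemma}\label{lem:PL}
Let $\phi$ be entire on $\C$, and suppose that $|\phi(u)|\le C\langle u\rangle^me^{a\min\{(\Re u)^2,(\Im u)^2\}}$ for some integer $m\geq0$ and $a>0$. Then $\phi$ is a polynomial of degree at most $m$.
\end{lemma}

\begin{proof}
Subtract the Taylor polynomial of degree $m$ and divide by $u^{m+1}$. The resulting entire function $\psi$ tends to $0$ along $\R$. For some $C_1$, it satisfies $|\psi|\le C_1$ on $\R$ and $|\psi(u)|\le C_1e^{a(\Re u)^2}$ on $\C$.

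If $0<\theta<\pi/2$, then $\psi(u)e^{(ia/2)u^2\cot\theta}$ has order at most two and is bounded by $C_1$ on the rays $\arg u=0$ and $\arg u=\theta$. By the Phragm\'en--Lindel\"of principle, the same bound holds between these rays. Letting $\theta\to\pi/2$ gives $|\psi|\le C_1$ in the first quadrant. The other quadrants are symmetric, so $\psi$ is constant, and hence zero.
\end{proof}

\section{Integral representation formulas}\label{sec:rep}
Formula \eqref{eq:kernel} is unavailable when $B$ is singular. After composition with $\cB$, however, every operator of the semigroup has a Gaussian kernel. The material of this section is standard in the theory of FBI transforms \cite{HS}; we prove it in the form we need.

We say that $\cA\in\Sp(d,\C)$ is of \emph{Bargmann type} if $\cA^{-1}L_\infty$ is negative. An \emph{intertwiner} for $\cA$ is a linear map $\wh\cA$ from $\cS'(\R^d)$ to entire functions such that $\wh\cA\ell_X=\ell_{\cA X}\wh\cA$ for all $X$, and $g\mapsto\wh\cA g(z)$ is continuous for every $z$.

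\begin{proposition}\label{prop:FBI}
A matrix $\cA$ of Bargmann type has a non-zero intertwiner $\wh\cA$, unique up to a scalar. There are a Hermitian matrix $H>0$ and a symmetric matrix $Z$, called the \emph{data} of $\cA$, such that the following holds with $\Phi(z)=\pi z^*Hz-\pi\Im(Zz\cdot z)$.
\begin{enumerate}[(i)]
\item $\wh\cA$ is a bijection from $\cS'(\R^d)$ onto $\sF(\Phi)$.
\item $h(\cA^{-1}(z,\zeta))=z^*Hz-(\zeta-Zz)^*\ol H^{-1}(\zeta-Zz)$ for all $z,\zeta\in\C^d$.
\item If $(z,\zeta)\in\cA\R^{2d}$, then $\Phi(z)=-\pi\Im(z\cdot\zeta)$.
\end{enumerate}
Every such pair $(H,Z)$ occurs as the data of some $\cA$.
\end{proposition}

\begin{proof}
Let $R=\left(\begin{smallmatrix}I&-iI\\0&I\end{smallmatrix}\right)$. Differentiation under the integral shows that $\cB$ is an intertwiner for $R$. Moreover,
\[
h(R^{-1}(z,\zeta))=h(z+i\zeta,\zeta)=\tfrac12|z|^2-2\big|\zeta-\tfrac i2z\big|^2 ,
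\]
so $R$ is of Bargmann type. Choose $U\in\Sp(d,\R)$ that maps $\cA^{-1}L_\infty$ onto $R^{-1}L_\infty$. Then $\cA U^{-1}R^{-1}$ preserves $L_\infty$, so $\cA=V_\Theta\cD_ERU$ for some $\Theta$ and $E$. Therefore
\[
\wh\cA g(z)=\chi_\Theta(z)\,(\cB\wh Ug)(Ez)
\]
is an intertwiner for $\cA$. Put $H=\frac12E^*E$ and $Z=\Theta+\frac i2E^\top E$. Every pair $(H,Z)$ arises from some $E$ and $\Theta$ in this way.

We have $\Phi(z)=\pi|\Im Ez|^2-\pi\Im(\Theta z\cdot z)$, so (i) follows from Theorem \ref{thm:Bar}. If $(z,\zeta)=\cA X$, then
\[
RUX=\big(Ez,\,E^{-\top}(\zeta-\Theta z)\big).
\]
Inserting this in the formula for $h\circ R^{-1}$ gives (ii). If $X$ is real and $UX=(x,\xi)$, then $Ez=x-i\xi$ and $z\cdot\zeta=(x-i\xi)\cdot\xi+\Theta z\cdot z$. This gives (iii).

It remains to prove uniqueness. Since $L_{iI}$ is positive, $\cA L_{iI}$ is transversal to $L_\infty$ and equals some $L_{Z_0}$. Any intertwiner maps $\chi_{iI}$ to a multiple of $\chi_{Z_0}$. This multiple determines the intertwiner on all Hermite functions, which span a dense subspace of $\cS'$.
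\end{proof}

\begin{corollary}\label{cor:comp}
If $\cA$ is of Bargmann type and $S\in\Sp_+(d,\C)$, then $\cA S$ is of Bargmann type and $\wh{\cA S}=\wh\cA\,\wh S$.
\end{corollary}

\begin{proof}
The first claim follows from $h(S^{-1}X)\le h(X)$. The map $\wh\cA\wh S$ is an intertwiner for $\cA S$, and it is non-zero because $\wh\cA$ is injective.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Throughout this section $T=\cA_2^{-1}\cA_1$, where $\cA_j$ is of Bargmann type, with data $(H_j,Z_j)$ and weight $\Phi_j$. The Lagrangian $L_-=\cA_1^{-1}L_\infty$ and its image $TL_-$ are both negative. Conversely, any $T$ that has such a Lagrangian can be written in this way: choose $\cA_1$ with $\cA_1L_-=L_\infty$ and put $\cA_2=\cA_1T^{-1}$.

Let $|z|_j^2=z^*H_jz$, and let $\|v\|_j^2=v^*\ol{H_j}^{-1}v$. These two norms are dual under the product $z\cdot v$. In the coordinates $(z,\zeta)=\cA_1X$, Proposition \ref{prop:FBI} (ii) reads
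\begin{equation}\label{eq:twoforms}
h(X)=|z|_1^2-\|\zeta-Z_1z\|_1^2,\qquad h(TX)=|z|_2^2-\|\zeta-Z_2z\|_2^2 .
\end{equation}
Set
\[
\Delta=Z_1-Z_2,\qquad \kappa=\max_{z,w\ne0}\frac{|\Delta z\cdot w|}{|z|_1|w|_1+|z|_2|w|_2}.
\]

\subsection{Existence of Gaussian solutions}
The following decomposition goes back to the work of Pisier and Shlyakhtenko \cite{PS} and of Haagerup and Musat \cite{HM}; see also \cite{ElM}. We include a proof.

\begin{lemma}\label{lem:split}
There are symmetric matrices $\Delta_1,\Delta_2$ such that $\Delta=\Delta_1+\Delta_2$ and $\|\Delta_jz\|_j\le\kappa|z|_j$ for all $z$.
\end{lemma}

\begin{proof}
Let $\mathcal K_j$ be the compact convex set of all matrices $\Delta_j$ with $|\Delta_jz\cdot w|\le\kappa|z|_j|w|_j$ for all $z,w$. It is stable under transposition. So it suffices to show that $\Delta\in\mathcal K_1+\mathcal K_2$, and then to symmetrize. For the pairing $\Re\tr(\Delta\Theta)$, the support function of $\mathcal K_j$ is $\kappa\,n_j(\Theta)$, where $n_j(\Theta)$ is the trace norm of $H_j^{1/2}\Theta\ol{H_j}^{1/2}$. Thus we must show that
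\[
|\tr(\Delta\Theta)|\le\kappa\big(n_1(\Theta)+n_2(\Theta)\big)\qquad\text{for every matrix }\Theta.
\]

Let $\Theta$ have rank $r$. The singular value decomposition gives $d\times r$ matrices $\mathsf Z_j,\mathsf W_j$ of rank $r$ such that
\[
\Theta=\mathsf Z_j\mathsf W_j^\top,\qquad \|H_j^{1/2}\mathsf Z_j\|_{HS}^2=\|H_j^{1/2}\mathsf W_j\|_{HS}^2=n_j(\Theta).
\]
These properties survive the substitution $(\mathsf Z_j,\mathsf W_j)\to(\mathsf Z_ju_j,\mathsf W_j\ol{u_j})$ with $u_j$ unitary. Comparing the two factorizations, we find $\mathsf Z_2=\mathsf Z_1\Sigma$ and $\mathsf W_2=\mathsf W_1\Sigma^{-\top}$ with $\Sigma$ invertible. By a suitable choice of $u_1,u_2$, we may assume that $\Sigma$ is diagonal and positive.

Let $z_l,w_l$ be the columns of $\mathsf Z_1,\mathsf W_1$. The products $|z_l|_j|w_l|_j$ do not change if we use the columns of $\mathsf Z_2,\mathsf W_2$ instead. So the Cauchy--Schwarz inequality gives $\sum_l|z_l|_j|w_l|_j\le n_j(\Theta)$ for both values of $j$. Since $\tr(\Delta\Theta)=\sum_l\Delta z_l\cdot w_l$, the definition of $\kappa$ gives the required bound.
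\end{proof}

\begin{proposition}\label{prop:alg}
\begin{enumerate}[(i)]
\item $T$ is subcritical if and only if $\kappa<1$. In that case there is a Lagrangian $L$ such that $L$ and $TL$ are positive.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $T$ is not supercritical;
\item there is a Lagrangian $L$ such that $L$ and $TL$ are non-negative;
\item no $h_s$, $s>0$, has more than $d$ negative eigenvalues;
\item $\kappa\le1$.
\end{enumerate}
\item If these conditions hold, $L$ can be chosen in {\rm(b)} so that the zeros of $h$ on $L$ are exactly $\cI$, and its zeros on $TL$ are exactly $T\cI$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. The forms $h_s$.} Complete the square in $\zeta$ in \eqref{eq:twoforms}. This shows that $h_s$ is congruent to the direct sum of a negative definite form in $d$ variables and the form
\[
m_s(z)=|z|_1^2+s|z|_2^2-(\Delta z)^*\big(\ol{H_1}+s^{-1}\ol{H_2}\big)^{-1}\Delta z .
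\]
Put
\[
\kappa(s)=\max_{z,w\neq0}\frac{|\Delta z\cdot w|}{(|z|_1^2+s|z|_2^2)^{1/2}(|w|_1^2+s^{-1}|w|_2^2)^{1/2}} .
\]
Then $m_s\ge0$ if and only if $\kappa(s)\le1$. Also, $m_s$ is positive definite if $\kappa(s)<1$, and degenerate if $\kappa(s)=1$. For fixed $z,w$, the minimum of the denominator over $s$ is $|z|_1|w|_1+|z|_2|w|_2$. Hence $\max_s\kappa(s)=\kappa$, which proves that (c) and (d) are equivalent. Since $\kappa(s)$ is continuous and tends to $0$ as $s\to0$, it takes the value $1$ whenever $\kappa\geq1$. By \eqref{eq:hs}, $T$ is subcritical if and only if $\kappa<1$.

Now take $\Delta_j$ from Lemma \ref{lem:split}, and put $Z=Z_1-\Delta_1=Z_2+\Delta_2$ and $L=\cA_1^{-1}L_Z$. By \eqref{eq:twoforms}, for $X\in L$,
\[
h(X)\ge(1-\kappa^2)|z|_1^2,\qquad h(TX)\ge(1-\kappa^2)|z|_2^2 .
\]
This completes (i) and shows that (d) implies (b). Clearly (b) implies (c).

\emph{Step 2. {\rm(b)} implies {\rm(a)}.} We have $\C^{2d}=L\oplus L_-$, and we write $X=X^++X^-$ accordingly. Let $X_0,\dots,X_{r-1}$ be a Jordan chain of $K$ with eigenvalue $\lambda<0$, starting with the eigenvector. For small real $t$, put $X(t)=\sum_jt^jX_j$ and $s=-1/(\lambda+t)>0$. Then
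\[
(I+sK)X(t)=s(K-\lambda-t)X(t)=-st^rX_{r-1}.
\]
Since $h_s\ge0$ on $L$, and $h_s\leq h$ on $L_-$, formula \eqref{eq:hs} gives
\[
|X^-(t)|^2\lesssim h_s(X^+(t))-h_s(X^-(t))=\Re\big[i^{-1}(X^+(t)-X^-(t))^*J(I+sK)X(t)\big]=O(|t|^r).
\]
So $X_j^-=0$ for $2j<r$, which means that $L$ contains the first $\lceil r/2\rceil$ vectors of the chain. Summing over a Jordan basis of $W$, we get $\dim(L\cap W)\ge\sum\lceil r/2\rceil$. But $L\cap W$ is isotropic in the symplectic space $W$, whose dimension is $\sum r$. Hence every $r$ is even.

\emph{Step 3. {\rm(a)} implies {\rm(b)} and {\rm(iii)}.} Write $x=(x',x'')\in\C^k\times\C^{d-k}$, and likewise for $\xi$. Let $\cI_0=\{(x',0;0,0)\}$, so that $\cI_0^\sigma=\{\xi'=0\}$. The map $X\mapsto X''=(x'',\xi'')$ identifies $\cI_0^\sigma/\cI_0$ with $\C^{2(d-k)}$, and
\begin{equation}\label{eq:red}
h(X)=h(X''),\qquad X\in\cI_0^\sigma .
\end{equation}
By Lemma \ref{lem:K}, there are $U_1,U_2\in\Sp(d,\R)$ with
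\begin{equation}\label{eq:U}
U_1\cI_0=\cI,\qquad U_2\cI_0=T\cI .
\end{equation}
The matrix $U_2^{-1}TU_1$ preserves $\cI_0$, so it induces a matrix $T'\in\Sp(d-k,\C)$. The matrix $\ol{T'}^{-1}T'$ is induced by $U_1^{-1}KU_1$. Since $\cI^\sigma=\cI\oplus W'$, it is similar to $K|_{W'}$. Hence $T'$ is subcritical.

The space $U_1^{-1}L_-\cap\cI_0^\sigma$ has dimension at least $d-k$. By \eqref{eq:red}, it projects injectively onto an isotropic subspace on which $h$ and $h\circ T'$ are negative definite. This subspace is therefore Lagrangian, and (i) applies to $T'$. We obtain a Lagrangian $L'$ such that $L'$ and $T'L'$ are positive. By \eqref{eq:red},
\[
L=U_1\{X\in\cI_0^\sigma:X''\in L'\}
\]
satisfies (b) and (iii). When $k=d$, this simply means $L=\cI$.
\end{proof}

\subsection{A Phragm\'en--Lindel\"of principle for two real subspaces}
Restriction to complex lines does not detect the threshold. We use conics instead.

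\begin{lemma}\label{lem:rigid}
Let $\iota_1,\iota_2$ be conjugations on a finite-dimensional complex space $\cY$, such that all eigenvalues of $\iota_2\iota_1$ are negative. Let $F$ be entire on $\cY$, and suppose that
\begin{equation}\label{eq:rigid}
|F(y)|\le C\langle y\rangle^me^{a|y-\iota_jy|^2},\qquad y\in\cY,\quad j=1,2.
\end{equation}
Then $F$ is a polynomial of degree at most $m$.
\end{lemma}

\begin{proof}
We may assume that $m$ is an integer. It is enough to show that $F$ is a polynomial, since its degree is then controlled by \eqref{eq:rigid} on the fixed space of $\iota_1$. We argue by induction on $\dim\cY$, the case $\cY=\{0\}$ being trivial.

Choose $v\ne0$ and $r>0$ with $\iota_2\iota_1v=-rv$, and put $w=\iota_1v$. Then $\iota_2w=-rv$ and $\iota_2v=-w/r$, so $\cY_0=\operatorname{span}\{v,w\}$ is stable under both conjugations. The vectors $v,w$ need not be independent. For $y=\alpha v+\beta w$ we have
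\begin{equation}\label{eq:dist}
|y-\iota_1y|\lesssim|\alpha-\ol\beta|,\qquad|y-\iota_2y|\lesssim|\alpha+r\ol\beta| .
\end{equation}
Fix $y_0\in\cY$ and expand $g(\alpha,\beta)=F(y_0+\alpha v+\beta w)=\sum c_{jl}\alpha^j\beta^l$. For $n\in\mathbb Z$, let
\[
g_n(\alpha,\beta)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}\alpha,e^{-i\theta}\beta)e^{-in\theta}\,d\theta=\sum_{j-l=n}c_{jl}\alpha^j\beta^l .
\]
The right-hand sides of \eqref{eq:dist} are invariant under these rotations. So, for some $C',a'$,
\[
|g_n(\alpha,\beta)|\le C'\langle(\alpha,\beta)\rangle^m\exp\big(a'\min\{|\alpha-\ol\beta|^2,|\alpha+r\ol\beta|^2\}\big).
\]
Consider the entire function
\[
\phi_n(u)=\sum_{j-l=n}c_{jl}u^{j+l}=g_n(u,u)=r^{-n/2}g_n(\sqrt r\,u,\,u/\sqrt r).
\]
At the first point $|\alpha-\ol\beta|=2|\Im u|$, and at the second $|\alpha+r\ol\beta|=2\sqrt r|\Re u|$. Hence Lemma \ref{lem:PL} applies to $\phi_n$, and $c_{jl}=0$ for $j+l>m$. Thus $F$ is a polynomial of degree at most $m$ on every translate of $\cY_0$.

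Choose linear coordinates $(y',y'')$ with $\cY_0=\{y''=0\}$, and write $F=\sum_{|\nu|\le n}(y')^\nu F_\nu(y'')$. The functions that satisfy \eqref{eq:rigid} for some $C,m,a$ form a vector space. This space contains the polynomials, and by Cauchy's estimates it is stable under differentiation. So for $|\nu|=n$ it contains $F_\nu=\partial_{y'}^\nu F/\nu!$. Evaluate $F_\nu$ on a $\iota_j$-stable complement of $\cY_0$, separately for $j=1$ and $j=2$. This shows that $F_\nu$ satisfies the hypotheses of the lemma on $\cY/\cY_0$, so it is a polynomial by induction. Subtracting the terms with $|\nu|=n$ lowers $n$, and we conclude after finitely many steps.
\end{proof}

Suppose that $T$ is not supercritical, and fix $L$ as in Proposition \ref{prop:alg} (iii). Since $L\cap L_-=\{0\}$, there are a symmetric matrix $Z$ and a subspace $\cY\subset\C^d$ such that
\begin{equation}\label{eq:ZY}
\cA_1L=L_Z,\qquad\cA_1\cI=\{(y,Zy):y\in\cY\}.
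\end{equation}

\begin{proposition}\label{prop:entire}
Let $\sF=\sF(\Phi_1)\cap\sF(\Phi_2)$.
\begin{enumerate}[(i)]
\item If $T$ is not supercritical, then $\chi_Z\in\sF$. For every $F\in\sF$ there is an $m$ such that $F/\chi_Z$ is a polynomial of degree at most $m$ on each translate of $\cY$.
\item If $T$ is supercritical, then $\sF=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $L$ and $TL$ are non-negative, \eqref{eq:twoforms} gives $\|(Z-Z_j)z\|_j\le|z|_j$. Hence
\[
\Psi_j(z):=\Phi_j(z)+\pi\Im(Zz\cdot z)=\pi|z|_j^2+\pi\Im\big((Z-Z_j)z\cdot z\big)\ge0 ,
\]
which shows that $\chi_Z\in\sF$. If $F\in\sF$, then $F_0=F/\chi_Z$ satisfies $|F_0|\le C\langle z\rangle^me^{\Psi_j}$ for $j=1,2$.

By Lemma \ref{lem:K}, the maps $X\mapsto\ol X$ and $X\mapsto T^{-1}\ol{TX}=K^{-1}\ol X$ are conjugations on $\cI$. Transport them to conjugations $\iota_1,\iota_2$ on $\cY$ by \eqref{eq:ZY}. Then $\iota_2\iota_1$ is similar to $K^{-1}|_\cI$, so its eigenvalues are negative.

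If $\iota_jy=y$, then $(y,Zy)\in\cA_j\R^{2d}$, and so $\Psi_j(y)=0$ by Proposition \ref{prop:FBI} (iii). A non-negative quadratic form is invariant under translation by its zeros. Therefore, for $z\in\C^d$ and $y\in\cY$,
\begin{equation}\label{eq:Psi}
\Psi_j(z+y)=\Psi_j\big(z+\tfrac12(y-\iota_jy)\big)\lesssim|z|^2+|y-\iota_jy|^2 .
\end{equation}
Now Lemma \ref{lem:rigid} applies to $y\mapsto F_0(z+y)$.

(ii) Here $\kappa>1$. Consider two matrices of Bargmann type with data $(\kappa H_j,Z_j)$. For this new pair the constant $\kappa$ equals $1$, so the pair is critical by Proposition \ref{prop:alg}. Let $Z$, $\cY\ne\{0\}$, $\iota_j$ and $\Psi_j$ refer to the new pair. Its weights are $\Phi_j+\pi(\kappa-1)|z|_j^2\ge\Phi_j$.

Let $F\in\sF$. By (i), $F_0=F/\chi_Z$ is a polynomial on each translate of $\cY$. Fix $z\in\C^d$ and $y\in\cY\setminus\{0\}$ with $\iota_1y=y$. For real $t$, the equality in \eqref{eq:Psi} gives
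\[
|F_0(z+ty)|\le C\langle z+ty\rangle^me^{\Psi_1(z)-\pi(\kappa-1)|z+ty|_1^2}.
\]
So the polynomial $t\mapsto F_0(z+ty)$ tends to zero at infinity, and $F_0(z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ranges}}\label{sec:ranges}
Put $\cA_j=RS_j$ and $\cE=\cE(\wh S_1,\wh S_2)$. Call $(g_1,g_2)\in\cS'\times\cS'$ a \emph{solution pair} if $\wh S_1g_1=\wh S_2g_2$. By Corollary \ref{cor:comp}, this is equivalent to $\wh\cA_1g_1=\wh\cA_2g_2$. By Proposition \ref{prop:FBI}, solution pairs are therefore in bijection with $\sF$, and each component determines the other. So (i) follows from Proposition \ref{prop:entire} (ii).

If $T$ is not supercritical, we have the following three facts.
\begin{itemize}
\item[(F1)] If $(g_1,g_2)$ is a solution pair, so is $(\ell_Xg_1,\ell_{TX}g_2)$ for every $X\in\C^{2d}$.
\item[(F2)] There is a non-zero solution pair with $\ell_Xg_1=\ell_{TX}g_2=0$ for all $X\in L$.
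\item[(F3)] For every solution pair there is an $m$ such that any product of $m+1$ operators $\ell_X$, $X\in\cI$, annihilates $g_1$. The same holds for $g_2$ and $T\cI$.
\end{itemize}
Indeed, (F1) is the intertwining relation, and the pair in (F2) is the one that corresponds to $\chi_Z$. Fact (F3) follows from Proposition \ref{prop:entire} (i) and the identity
\begin{equation}\label{eq:gauge}
\ell_{(y,Zy)}(\chi_ZF_0)=-\frac1{2\pi i}\,\chi_Z\,y\cdot\nabla F_0 .
\end{equation}

Suppose that $L=L_{Z'}$ and $TL=L_{Z''}$ are graphs. Then (F1) and (F2) show that for each polynomial $Q$ there is a polynomial $\widetilde Q$ such that
\begin{equation}\label{eq:pairs}
(Q\chi_{Z'},\,\widetilde Q\chi_{Z''})\quad\text{is a solution pair.}
\end{equation}
In the subcritical case $\cI=\{0\}$, so $L$ and $TL$ are positive. They are then graphs with $\Im Z'>0$ and $\Im Z''>0$. This proves (iii).

Now let $T$ be critical, and take $U_1,U_2$ as in \eqref{eq:U}. If $g\in\cE$, then by (F3) all derivatives of $\wh U_1^{-1}g$ of order $m+1$ in $x'$ vanish. Hence
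\[
\wh U_1^{-1}g=\sum_{|\nu|\le m}(x')^\nu\otimes\varphi_\nu,\qquad\varphi_\nu\in\cS'(\R^{d-k}).
\]
By (F1), $\wh U_1^{-1}\cE$ is stable under differentiation and under multiplication by polynomials. By descending induction on $|\nu|$, it contains every $1\otimes\varphi_\nu$. Therefore
\[
\cE=\wh U_1\big(\C[x']\otimes\cE'\big),\qquad\text{where }\ \cE'=\{\varphi:\wh U_1(1\otimes\varphi)\in\cE\}.
\]
If $k=d$, then $\cE'=\C$ by (F2), and we are done.

Let $k<d$. If $g_1=\wh U_1(1\otimes\varphi)\in\cE$, then by (F1) its partner $g_2$ is annihilated by $\ell_X$ for all $X\in T\cI$. So $g_2=\wh U_2(1\otimes\psi)$ for some $\psi$. Choose an invertible $E$ with $E(\C^k\times\{0\})=\cY$, and put
\[
\cC_j=\cD_EV_{-Z}\cA_jU_j,\qquad\wh\cC_jg(z)=(\chi_{-Z}\,\wh\cA_j\wh U_jg)(Ez).
\]
The matrices $\cC_j$ are of Bargmann type and preserve $\cI_0$. They induce matrices $\cC_j'\in\Sp(d-k,\C)$, which are of Bargmann type by \eqref{eq:red}. Moreover $(\cC_2')^{-1}\cC_1'$ is the subcritical matrix $T'$ from the proof of Proposition \ref{prop:alg}.

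The function $\wh\cC_j(1\otimes\varphi)$ does not depend on $z'$. Since $\ell_X(1\otimes\varphi)=1\otimes\ell_{X''}\varphi$ for $X\in\cI_0^\sigma$, the map $\varphi\mapsto\wh\cC_j(1\otimes\varphi)$ is a non-zero intertwiner for $\cC_j'$. It follows that
\[
\cE'=\{\varphi:\wh{\cC_1'}\varphi\in\wh{\cC_2'}\,\cS'(\R^{d-k})\}.
\]
Finally, let $\cA_0\in\Sp(d-k,\C)$ have data $(\rho I,0)$. Then $h(\cA_0^{-1}(z,\zeta))=\rho|z|^2-\rho^{-1}|\zeta|^2$. For large $\rho$, this form dominates both forms $h((\cC_j')^{-1}(z,\zeta))$. Hence $S_j'=\cA_0^{-1}\cC_j'$ belongs to $\Sp_+(d-k,\C)$, and $(S_2')^{-1}S_1'=T'$. By Corollary \ref{cor:comp}, $\cE'=\cE(\wh S_1',\wh S_2')$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:main}}
Choose $\rho\ge0$ with $N+\rho I\ge0$, and put
\[
S_1=V_{i\rho I}SV_{iM},\qquad S_2=V_{i(N+\rho I)} .
\]
Both matrices belong to $\Sp_+(d,\C)$, and $S_2^{-1}S_1$ is the matrix \eqref{eq:T}. For $g_1,g_2\in\cS'$ and $f=e^{-\pi Mx\cdot x}g_1$, the equation $\wh S_1g_1=\wh S_2g_2$ says exactly that $g_2=e^{\pi Nx\cdot x}\wh Sf$. So the solutions of \eqref{eq:decay} correspond to the solution pairs in $L^p\times L^q$.

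Part (i) is now Theorem \ref{thm:ranges} (i). In the subcritical case, the pairs \eqref{eq:pairs} consist of Schwartz functions. The corresponding functions $f=Q\chi_{Z'+iM}$ form a dense subspace of $L^2$, which proves (iii).

Let $T$ be critical, and let $(g_1,g_2)\in L^p\times L^q$ be a non-zero solution pair. If $\cI$ contained a vector $(0,\xi)\ne0$, then (F3) would give $(\xi\cdot x)^{m+1}g_1=0$. This is impossible for a non-zero function. Thus the real isotropic space $\cI\cap\R^{2d}$ is the graph of a linear map $Y\to\R^d$. By isotropy, this map extends to a real symmetric matrix $\Lambda$.

By (F3) and \eqref{eq:gauge}, all derivatives of $\chi_{-\Lambda}g_1$ of order $m+1$ along $Y$ vanish. The mollifications of this function are bounded and polynomial along $Y$, so they are constant along $Y$. Since $Y\ne\{0\}$, this forces $p=\infty$, and it gives \eqref{eq:extr}. The same argument for $g_2$ gives the other half of \eqref{eq:trans}, and $q=\infty$.

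Conversely, assume \eqref{eq:trans}. The form $h$ vanishes on $L_\infty$. So, by Proposition \ref{prop:alg} (iii), $L$ and $TL$ are transversal to $L_\infty$. Write $L=L_{Z'}$ and $TL=L_{Z''}$. Then $\Im Z'\ge0$ has real kernel $Y$, and $Z'=\Lambda$ on $Y$. Hence $\chi_{Z'}(x)=\chi_\Lambda(x)\varphi_0(\Pi x)$, where $\varphi_0$ is a Gaussian in $\cS(Y^\perp)$.

In \eqref{eq:pairs}, let $Q$ be any polynomial in $\Pi x$. Then $Q\chi_{Z'}$ is bounded, and it is annihilated by $\ell_X$ for all $X\in\cI$. By (F1), $\widetilde Q\chi_{Z''}$ is annihilated by $\ell_X$ for all $X\in T\cI$. By \eqref{eq:gauge}, $\widetilde Q$ is constant along the kernel of $\Im Z''\geq0$, so $\widetilde Q\chi_{Z''}$ is bounded too. The profiles $Q\varphi_0$ obtained in this way are dense in $L^2(Y^\perp)$. \qed

\subsection{Proof of Theorem \ref{thm:free}}
Write $X=(y,\eta)$ and $TX=(x,\xi)$. Since $B$ is invertible, we may use $(x,y)$ as coordinates. The symplectic relations show that $EA$ and $DE$ are symmetric, and that
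\[
\eta=Ex-(EA+iM)y,\qquad\xi=(DE-iN)x-E^\top y .
\]
Therefore
\[
\tfrac12h_s(X)=-y^*Py+\Im\big(y^*(E+s\ol E)x\big)-s\,x^*\big(\Gamma-E_2^\top P^{-1}E_2\big)x .
\]
Put $c=(1-s)/(1+s)\in(-1,1)$. Then $E+s\ol E=(1+s)(E_1+icE_2)$ and $4s=(1+s)^2(1-c^2)$. Completing the square in $y$, we obtain
\begin{equation}\label{eq:square}
\tfrac12h_s(X)=-\tilde y^*P\tilde y+\tfrac14(1+s)^2\,x^*\cM(c)x,\qquad\tilde y=y+\tfrac i2P^{-1}(E+s\ol E)x,
\end{equation}
where
\[
\cM(c)=G+ic\,\Omega-(1-c^2)\Gamma .
\]
The matrix $G+ic\,\Omega$ is positive definite for $c=\pm1$, and hence for $|c|\le1$. So $\mu\le1$ if and only if $\cM(c)\ge0$ for all $c\in(-1,1)$. By \eqref{eq:square} and Proposition \ref{prop:alg} (ii), this means that $T$ is not supercritical. In that case, $\mu=1$ if and only if some $\cM(c)$ is singular, that is, some $h_s$ is degenerate. \qed

\section{Dynamic versions of Hardy's uncertainty principle}\label{sec:dyn}
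Let $a$ be a complex quadratic form on $\R^{2d}$ with $\Im a\le0$. The propagators of $\frac i{2\pi}\partial_tu=a^{\mathrm w}(x,D)u$ belong to $\Mp_+(d,\C)$, and their projections form the Hamiltonian flow of $a$ \cite{Hor}. So Theorem \ref{thm:main} gives the sharp Gaussian decay for every such equation. We work out two cases, with $u(0,\cdot)=u_0\in L^p$, $M=0$ and $q=\infty$.

\subsection{Complex anisotropic diffusion}
Consider
\[
\partial_tu=\operatorname{div}\big((\mathsf a+i\mathsf b)\nabla u\big)\qquad\text{on }(0,\infty)\times\R^d,
\]
where $\mathsf a,\mathsf b$ are real symmetric and $\mathsf a\ge0$. The matrix $\mathsf a+i\mathsf b$ may be singular.

\begin{theorem}
Let $t_0>0$ and $N>0$, and put $\lambda=4\pi t_0\,\lambda_{\max}(N\mathsf a)$. Consider the data $u_0\in L^p(\R^d)$ such that $|u(t_0,x)|\lesssim e^{-\pi Nx\cdot x}$.
\begin{itemize}
\item If $\lambda>1$, then $u_0=0$.
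\item If $\lambda=1$, a non-zero datum exists if and only if $p=\infty$ and $\mathsf b$ is injective on $\ker(I-4\pi t_0N\mathsf a)$.
\item If $\lambda<1$, these data include a dense subspace of $L^2(\R^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $A=D=I$, $C=0$ and $B=B_1-i\Sigma$, with $B_1=4\pi t_0\mathsf b$ and $\Sigma=4\pi t_0\mathsf a$. For $X=(y,\eta)$ and $x=y+B\eta$,
\[
\tfrac12h_s(X)=(1+s)\Im(x^*\eta)-\eta^*\Sigma\eta-s\,x^*Nx .
\]
Completing the square in $x$ leaves the form with matrix $\frac{(1+s)^2}{4s}N^{-1}-\Sigma$. By Proposition \ref{prop:alg}, the three regimes correspond to $\lambda>1$, $\lambda=1$ and $\lambda<1$.

Let $\lambda=1$. The determinant of $h_s$ vanishes only at $s=1$, and its order there is twice the nullity. So the Jordan blocks of $K$ at $-1$, which are even, all have size two. Hence
\[
\cI=\ker(I+K)=\ker\Re T=\{(-B_1\eta,\eta):N\Sigma\eta=\eta\}.
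\]
The first component of $T(-B_1\eta,\eta)$ is $-i\Sigma\eta$, which is non-zero for $\eta\ne0$. So \eqref{eq:trans} is the stated injectivity condition.
\end{proof}

\subsection{The magnetic heat equation}\label{sec:magnetic}
Let $b>0$ and consider, on $(0,\infty)\times\R^2$,
\[
\partial_tu=\big(\partial_1+\tfrac{ib}2x_2\big)^2u+\big(\partial_2-\tfrac{ib}2x_1\big)^2u .
\]

\begin{theorem}
Let $n_1\ge n_2\ge0$, $t_0>0$ and $\tau=2bt_0$. Put
\[
\varrho=\begin{cases}n_1-\coth\tau&\text{if }\sqrt{n_1n_2}\,\sinh\tau\le1,\\[2pt]
(n_1+n_2)\cosh\tau-2\sqrt{n_1n_2}-\sinh\tau&\text{otherwise.}\end{cases}
\]
Consider the data $u_0\in L^p(\R^2)$ such that $|u(t_0,x)|\lesssim e^{-\frac b2(n_1x_1^2+n_2x_2^2)}$. The problem is supercritical, critical or subcritical according as $\varrho>0$, $\varrho=0$ or $\varrho<0$. In particular, $u_0=0$ if $\varrho>0$, and also if $\varrho=0$ and $p<\infty$. If $\varrho<0$, these data include a dense subspace of $L^2(\R^2)$.
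\end{theorem}

\begin{proof}
Put $\beta=b/4\pi$ and $\alpha=\beta\coth(bt_0)$. By Mehler's formula \cite{AHS}, the kernel of the propagator is a multiple of $e^{-\pi\alpha|x-y|^2-2\pi i\beta(x_1y_2-x_2y_1)}$. Comparison with \eqref{eq:kernel} gives
\[
DE=EA=i\alpha I,\qquad E=\begin{pmatrix}i\alpha&-\beta\\\beta&i\alpha\end{pmatrix}.
\]
Hence $P=\alpha I$ and $\Gamma=N=2\beta\operatorname{diag}(n_1,n_2)$. With $\theta=\coth\tau$ and $v=1-c^2$,
\[
\frac{\cM(c)}{2\beta}=\begin{pmatrix}\theta-vn_1&ic\\-ic&\theta-vn_2\end{pmatrix}.
\]
The determinant of this matrix is $v\,\delta(v)$, where
\[
\delta(v)=n_1n_2v+\frac1{v\sinh^2\tau}-(n_1+n_2)\theta+1 .
\]
The matrix is positive definite at $c=\pm1$ and non-zero for $c\ne0$. So it is positive semi-definite for all $c$ if and only if $\delta\ge0$ on $(0,1]$, and positive definite for all $c$ if and only if $\delta>0$ there.

If $\sqrt{n_1n_2}\sinh\tau\le1$, the minimum of $\delta$ on $(0,1]$ is $\delta(1)=(\theta-n_1)(\theta-n_2)$, and $n_2\le1/\sinh\tau<\theta$. Otherwise the minimum is $-\varrho/\sinh\tau$. In both cases it has the sign of $-\varrho$, and Theorems \ref{thm:free} and \ref{thm:main} apply.
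\end{proof}

\begin{remark}
The condition $\Gamma\le G$ alone would allow the whole square $n_1,n_2\le\coth\tau$. The true region is this square with one corner rounded off. For $n_1=n_2$ the critical rate is that of the heat kernel, $e^{-\frac b4\coth(bt_0)|x|^2}$, in line with the heat kernel forms of Hardy's theorem in \cite{Tha}.

Suppose that $n_1=\coth\tau$ and $\sqrt{n_1n_2}\sinh\tau<1$. Then $\det\cM(c)$ vanishes only at $c=0$, to order two, so $k=1$. By \eqref{eq:square}, $\cI$ is spanned by the vector with $x=(1,0)$ and $y=(0,-i\beta/\alpha)$. Hence \eqref{eq:trans} holds, and there is an infinite-dimensional space of bounded extremizers.

At the point where the side meets the arc, $\det\cM(c)$ vanishes to order four at $c=0$, while $\cM(0)$ has rank one. So $K$ has a Jordan block of size four there.
\end{remark}

\section{Concluding remarks}\label{sec:end}
Theorem \ref{thm:ranges} and its proof show that two Gaussian conditions are compatible exactly when a Gaussian, possibly degenerate, satisfies both. We do not address three or more conditions. That problem includes the case of a tempered $f$ and an indefinite $M$. Our method does not extend to it directly, since the analogue of Lemma \ref{lem:split} for three terms is false \cite{ElM}.

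In the subcritical regime we prove density, but no analogue of the Hermite coefficient estimates of \cite[Theorem 1.8]{CGM2}. It would also be interesting to know whether the threshold of Theorem \ref{thm:free} persists under bounded perturbations of the generator, as it does for the heat equation \cite{EKPV}.

\end{document}
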